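\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Pro}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}
\newtheorem{Rem}[De]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Symmetric, exterior and classical cohomology of groups in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exterior resolution of a group splits in degree $n$ over every subgroup whose order divides $n$. For finite groups, and for many infinite ones, it follows that Pirashvili's spectral sequence from exterior to classical cohomology degenerates at an explicit page, and that the map from symmetric to classical cohomology is eventually zero. For a finite group $G$ and $0<n<|G|$, the exponent of the $n$-th exterior cohomology, taken over all coefficients, is exactly $|G|/\gcd(n,|G|)$. We also decide, for each finite group and each degree, which of the comparison maps are injective or surjective for all coefficients. Symmetric and exterior cohomology agree in degree $n>0$ for all groups and modules if and only if $n=2^v$ or $n=3\cdot 2^v$.
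\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $M$ a $G$-module. Imposing antisymmetry on cochains leads to two variants of $H^*(G,M)$: the exterior cohomology $H^*_\la(G,M)$ of Zarelua \cite{Z} and the symmetric cohomology $HS^*(G,M)$ of Staic \cite{S1,S2}. Pirashvili \cite{P} connected the three theories by natural maps
$$H^n_\la(G,M)\xrightarrow{\gamma^n}HS^n(G,M)\xrightarrow{\alpha^n}H^n(G,M),\qquad \beta^n=\alpha^n\gamma^n.$$
She proved that $\gamma^n$ is split injective, that it is bijective for $n\leq4$, and that $\gamma^5$ need not be bijective. Her main result \cite[Theorem 4.2]{P} is a spectral sequence
\begin{equation}\label{ss}
E_1^{s,t}=\Ext^t_G(\La^{s+1}\Z[G],M)\Longrightarrow H^{s+t}(G,M)
\end{equation}
with $E_2^{n,0}=H^n_\la(G,M)$ and edge maps $\beta^n$, together with a description of some columns of its first page. It shows that $\beta^*$ is bijective for torsion free groups. It also shows that if $p$ is the least prime occurring as the order of an element, then $\beta^n$ is bijective for $n<p$ and injective for $n=p$; see \cite{PP}. Later, Bardakov, Neshchadim and Singh \cite{BNS} made computations for some finite groups, and M.~and T.~Pirashvili \cite{PP} treated the degrees just below $|G|$ by duality. Our purpose is to deal with arbitrary degrees.

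Suppose that $G$ has a classifying space for proper actions of dimension $D$, and that the orders of its finite subgroups have a finite least common multiple $N$. Let $b$ be the largest prime power dividing $N$. For a finite group one has $D=0$ and $N=|G|$. Our main result, Theorem \ref{main}, says that
\begin{itemize}
\item the differentials $d_r$ of \eqref{ss} vanish for $r>b(D+1)$;
\item $\alpha^n=0$ and $\beta^n=0$ for $n\geq b(D+1)$;
\item for $ND<n<|G|$, the least positive integer annihilating $H^n_\la(G,M)$ for all $M$ is $N/\gcd(n,N)$.
\end{itemize}
The bounds $n\geq b(D+1)$ and $n>ND$ are attained for all $D$ and all prime powers $N$. The bound on $r$ is attained by finite groups.

We then settle when the comparison maps are injective or surjective for all $M$ (Theorems \ref{delta} and \ref{compare}). Let $n=2^vm$ with $m$ odd.
\begin{itemize}
\item For any $G$, the map $\gamma^n$ fails to be bijective for some $M$ exactly when $m\geq5$, $G$ has a subgroup of order $2^{v+1}$, and either $m\equiv1\pmod 4$ or $|G|>2^{v+1}$.
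\item For any $G$, the maps $\alpha^n$ and $\beta^n$ are surjective for all $M$ exactly when $G$ has no element of prime order at most $n$.
\item For $G$ as above and $ND<n<|G|$, they are injective for all $M$ exactly when, for each prime $p<n$, the order of every finite $p$-subgroup divides $n$.
\end{itemize}
For finite groups this is a complete answer, since $H^n_\la(G,M)=0$ for $n\geq|G|$. The last condition is necessary for every infinite group in every positive degree. It is not always sufficient: $\beta^4$ is injective for all modules over $C_2\times\Z$, but not for all modules over $C_2\times\Z^2$. So no criterion in terms of finite subgroups can cover the remaining cases, and we do not offer a different one for them.

Some of our tools have close precedents. The skeleta of the simplex spanned by $G$, whose chain complexes are truncations of Zarelua's resolution, underlie the work of Knudsen and Weinberger on analog category \cite{KW1,KW2}. They show that for finite $G$ the least dimension of a skeleton receiving a $G$-map from $EG$ is essentially proportional to $b$. A $G$-map from $EG$ to the $(n-1)$-skeleton forces $\beta^n=0$, so our vanishing theorem for $\beta^n$ is a homological counterpart of their upper bounds. The link between equivariant Moore spaces and relative syzygies, which lies behind Proposition \ref{fproj}, was developed for $p$-groups by Yal\c{c}\i n \cite{Y}. The nilpotence and localisation arguments follow Quillen \cite{Q}.

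Section 2 fixes notation. Section 3 proves the splitting theorem on which everything rests. Section 4 deals with $\gamma^*$. Section 5 contains the main theorem, the results on $\alpha^*$ and $\beta^*$, and the examples showing sharpness.

\section{Preliminaries}

We write Yoneda products as compositions in the derived category. For an infinite group, the condition $n<|G|$ is vacuous. Standard facts on restriction, transfer and Shapiro's lemma can be found in \cite{B}.

\subsection{The exterior resolution}
For a nonempty set $X$, let $K(X)$ be the complex $\La^*\Z[X]$ whose differential is the derivation $\partial$ with $\partial x=1$ for $x\in X$. It is acyclic. Its group $A_j(X)$ of cycles of degree $j$ is the $j$-th exterior power of the kernel of the augmentation $\Z[X]\to\Z$. Thus $A_0(X)=\Z$, and $A_j(X)=0$ if $j<0$ or $j\geq|X|$. For every integer $j$ there is an exact sequence of free abelian groups
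$$\cE_j(X):\qquad 0\to A_j(X)\to\La^j\Z[X]\xrightarrow{\partial}A_{j-1}(X)\to0.$$

Suppose that a group $H$ acts freely on $X$. The stabiliser $H_S$ of a $j$-element subset $S$ acts freely on $S$, so for $j>0$ it is finite of order dividing $j$. It acts by a sign on $\Z_S=\La^j\Z[S]$, and
\begin{equation}\label{orbits}
\La^j\Z[X]=\bigoplus_S\Ind_{H_S}^H\Z_S,
\end{equation}
where $S$ runs over representatives of the orbits of $j$-element subsets.

When $X=G$ we simply write $\La^j$, $A_j$ and $\cE_j$. Let $\ep_j\in\Ext^1_G(A_{j-1},A_j)$ be the class of $\cE_j$, and put
$$e_n=\ep_n\cdots\ep_1\in H^n(G,A_n).$$
By definition, $H^*_\la(G,M)$ is the cohomology of $\Hom_G(\La^{*+1},M)$. For a subgroup $H\leq G$ and an $H$-module $U$, the cohomology of $\Hom_H(K(G),U)$ at the term $\La^{j+1}$ is
$$h^j_H(U)=\Coker\big(\Hom_H(\La^j,U)\to\Hom_H(A_j,U)\big).$$
It vanishes unless $0<j<|G|$. For $n\geq1$ we have
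$$H^n_\la(G,M)=h^n_G(M),\qquad H^n_\la(G,\Coind_H^GU)=h^n_H(U).$$
The map $\varphi\mapsto\varphi\ep_n$ gives an identification
\begin{equation}\label{kernel}
h^n_H(U)=\Ker\big(\partial^*:\Ext^1_H(A_{n-1},U)\to\Ext^1_H(\La^n,U)\big).
\end{equation}
Since $\beta^*$ is induced by a map from a projective resolution of $\Z$ to the resolution $\La^{*+1}$, we have
\begin{equation}\label{beta}
\beta^n[\varphi]=\pm\varphi e_n\qquad\text{for }\varphi\in\Hom_G(A_n,M).
\end{equation}
In terms of \eqref{kernel}, therefore, $\beta^n$ is the product with $\pm e_{n-1}$.

The following is implicit in \cite{P}.

\begin{Le}\label{easy}
Let $n\geq1$. The kernel of $\beta^n$ is annihilated by $(n-1)!$. If $G$ has no element of prime order at most $n$, then $\beta^n$ is bijective.
\end{Le}

\begin{proof}
Up to sign, $\beta^n$ is the restriction to \eqref{kernel} of the composite
$$\Ext^1_G(A_{n-1},M)\to\Ext^2_G(A_{n-2},M)\to\cdots\to\Ext^n_G(\Z,M).$$
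The kernel of the map given by $\ep_j$, where $1\leq j<n$, is a quotient of $\Ext^{n-j}_G(\La^j,M)$. This group is annihilated by $j$, by \eqref{orbits}. Under the hypothesis of the second claim, $\La^1,\dots,\La^n$ are free. Then all the maps above are bijective, and \eqref{kernel} is the whole of $\Ext^1_G(A_{n-1},M)$.
\end{proof}

\subsection{Symmetric cohomology}\label{sym}
Let $\tilde\La^*$ be the quotient of the tensor algebra of $\Z[G]$ by the relations $x\otimes y+y\otimes x=0$, with the derivation $\partial$ as differential. We use the following facts from \cite[\S2.3 and Lemmas 3.3--3.5]{P}. The groups $HS^*(G,M)$ are the cohomology of $\Hom_G(\tilde\La^{*+1},M)$. There is a decomposition of $G$-complexes $\tilde\La^*=\La^*\oplus\Delta^*$. Here $\Delta^*$ is an acyclic complex of $\F_2$-vector spaces, with a basis formed by the monomials in elements of $G$ that have a repeated factor. Hence
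$$HS^n(G,M)=H^n_\la(G,M)\oplus H^n_\delta(G,M),\qquad H^*_\delta(G,M)=H^*(\Hom_G(\Delta^{*+1},M)),$$
and $\gamma^n$ is the inclusion of the first summand.

As noted in \cite{PP}, $\alpha^n$ vanishes on the second summand. Indeed, any chain map from the standard resolution to the acyclic complex $\Delta^{*+1}$ is null-homotopic. Therefore
\begin{equation}\label{ab}
\operatorname{Im}\alpha^n=\operatorname{Im}\beta^n,\qquad\Ker\alpha^n=\Ker\beta^n\oplus H^n_\delta(G,M).
\end{equation}

\subsection{Groups of bounded type}
A \emph{classifying space for proper actions} of $G$ is a $G$-CW complex $Y$ with finite stabilisers such that $Y^L$ is contractible for every finite subgroup $L$.

\begin{De}
We say that $G$ is of \emph{bounded type} if it has such a space $Y$ of finite dimension $D$, and its finite subgroups have bounded order. We then write $N$ for the least common multiple of these orders, and $b$ for the largest prime power dividing $N$, with $b=1$ if $N=1$.
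\end{De}

By Sylow's theorem, the $p$-part of $N$ is the largest order of a finite $p$-subgroup. For finite $G$ we take $Y$ to be a point. Further examples are hyperbolic groups and groups of finite virtual cohomological dimension \cite{L}.

\begin{Le}\label{nil}
Let $G$ be of bounded type.
\begin{itemize}
\item[(i)] Consider $D+1$ composable $\Ext_G$-classes between $\Z$-free $G$-modules. If each of them restricts to zero on every finite subgroup, then their product is zero.
\item[(ii)] Let $n>D$, and let $\Omega$ be an $(n-1)$-st syzygy of the $G$-module $\Z$. Suppose that a $G$-endomorphism $w$ of $\Omega$ factors through a projective module after restriction to each finite subgroup. Then $w^{D+1}$ acts as zero on $\Ext^1_G(\Omega,M)$ for all $M$.
\end{itemize}
\end{Le}

\begin{proof}
For a $\Z$-free module $U$, the resolution $C_*(Y)\otimes U$ of $U$ gives a spectral sequence
$${}'E_1^{s,t}=\prod_\sigma\Ext^t_{G_\sigma}(U,M)\Longrightarrow\Ext_G^{s+t}(U,M),\qquad0\leq s\leq D.$$
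Here $\sigma$ runs over the orbits of $s$-cells. The spectral sequence is natural for Yoneda products in the variable $U$. Each class in (i) acts as zero on ${}'E_1$, so it raises the filtration of the abutment. The product of $D+1$ such classes therefore acts as zero, in particular on an identity map. This proves (i).

Taking $U=\Z$ shows that $H^k(G,F)=0$ for $k>D$ and $F$ free. So in (ii) we have $\Ext^i_G(\Omega,F)=0$ for $i\geq1$. Hence $\Ext^1_G(\Omega,M)\cong\Ext^{D+1}_G(\Omega,M')$, compatibly with $w$, where $M'$ is a $D$-th syzygy of $M$. In total degree $D+1$ only terms with $t\geq1$ occur, and $w$ acts on them as zero. We conclude as before.
\end{proof}

\section{Splitting the exterior resolution}

\subsection{Restriction to finite subgroups}

\begin{Le}\label{dec}
Let $H$ act freely on $X$, let $O\subset X$ be an orbit, and put $X'=X\setminus O$. There is an isomorphism of $H$-complexes $K(X)\cong K(H)\otimes\La^*\Z[X']$, where the second factor has zero differential. In particular,
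$$\cE_n(X)\cong\bigoplus_{j\geq0}\cE_{n-j}(H)\otimes\La^j\Z[X'].$$
\end{Le}

\begin{proof}
Since the action is free, $O\cong H$ and there is an $H$-map $f:X'\to O$. The elements of $O$, together with the elements $x-f(x)$ for $x\in X'$, form a basis of $\Z[X]$. This basis is permuted by $H$ in the same way as $O\sqcup X'$, and $\partial(x-f(x))=0$. Now pass to exterior algebras.
\end{proof}

\begin{Th}\label{split}
Let a finite group $H$ act freely on a nonempty set $X$, and let $n$ be a multiple of $|H|$. Then $\cE_n(X)$ splits as a sequence of $H$-modules. In particular, $\ep_n$ restricts to zero on every subgroup of $G$ whose order divides $n$.
\end{Th}

\begin{proof}
We use induction on $|H|$. By Lemma \ref{dec} and \eqref{orbits}, $\cE_n(X)$ is a direct sum of sequences
$$\Ind_L^H\big(\cE_{n-j}(H)\otimes\Z_S\big),$$
where $S\subset X'$ has $j$ elements and $L=H_S$. The order of $L$ divides both $j$ and $n$, hence also $n-j$.

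If $L\neq H$, then $\cE_{n-j}(H)$ splits over $L$ by induction, because $H$ is a free $L$-set. If $L=H$, then either $n-j\leq0$ or $n-j\geq|H|$. In both cases one end term of $\cE_{n-j}(H)$ is zero, so the sequence splits.
\end{proof}

This describes exterior cohomology in classical terms. For $n=2$ one recovers the description of $H^2_\la$ in \cite[Corollary 4.4]{P}.

\begin{Co}
Let $G$ be any group, $I$ its augmentation ideal and $n\geq1$. Then
$$H^n_\la(G,M)\cong\Ker\Big(H^1\big(G,\Hom(\La^{n-1}I,M)\big)\to\prod_LH^1\big(L,\Hom(\La^{n-1}I,M)\big)\Big),$$
where $L$ runs over the subgroups of order dividing $n$.
\end{Co}

\begin{proof}
We have $H^1(G,\Hom(\La^{n-1}I,M))=\Ext^1_G(A_{n-1},M)$. The classes $\varphi\ep_n$ vanish on every such $L$ by Theorem \ref{split}. Conversely, a class vanishing on every such $L$ is killed by $\partial^*$, by \eqref{orbits} and Shapiro's lemma. Now apply \eqref{kernel}.
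\end{proof}

The next statement gives a quantitative converse of Theorem \ref{split}.

\begin{Pro}\label{lower}
Let $0<n<|G|$, and let $P\leq G$ be a finite $p$-subgroup whose order does not divide $n$. For every $k\geq1$ there is a $P$-module $U$ with $p^kU=0$ such that $h^n_P(U)$ has an element of order divisible by
$$\min\big(p^k,\ |P|/\gcd(n,|P|)\big).$$
In particular, $\ep_n$ restricts nontrivially to $P$.
\end{Pro}

\begin{proof}
Let $r$ be the remainder of $n$ modulo $|P|$, so that $0<r<|P|$ and $\gcd(r,|P|)=\gcd(n,|P|)$. Since $n<|G|$, there is a $P$-invariant subset $S\subset G\setminus P$ with $n-r$ elements. By Lemma \ref{dec}, $\cE_r(P)\otimes\Z_S$ is a direct summand of the restriction of $\cE_n$ to $P$. Twisting the coefficients by $\Z_S$, we are reduced to the case $G=P$, $n=r$.

Put $U=A_n/p^k$, and let $\rho:A_n\to U$ be the projection. Suppose that an integer $a$ kills the class of $\rho$, so that $a\rho$ extends to a $P$-map $\La^n\to U$. This gives a $P$-endomorphism $\theta$ of the free $\Z/p^k$-module $\La^n/p^k$. It takes values in the $\Z/p^k$-direct summand $U$ and acts on it as $a$. Hence
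$$\operatorname{tr}\theta=a\binom{|P|-1}{n}.$$

On the other hand, in the basis indexed by $n$-element subsets, the diagonal entries of $\theta$ are constant on $P$-orbits. Every orbit has length divisible by $|P|/\gcd(n,|P|)$. So $\operatorname{tr}\theta$ is a multiple of this number in $\Z/p^k$. Since $\binom{|P|-1}{n}\equiv(-1)^n\pmod p$, the claim follows.
\end{proof}

\subsection{Passing to infinite groups}
Call a $G$-module \emph{$\mathcal F$-projective} if it is a direct summand of a direct sum of modules induced from finite subgroups. The tensor product of such a module with any module is again $\mathcal F$-projective. If $A$ is $\mathcal F$-projective, then by Shapiro's lemma a class in $\Ext^1_G(A,M)$ is zero as soon as it vanishes on all finite subgroups.

Let $X_n$ be the $(n-1)$-skeleton of the simplex with vertex set $G$. After barycentric subdivision it is a $G$-CW complex with finite stabilisers. Its simplicial chain complex is $\La^n\to\cdots\to\La^1$. So its only reduced homology group is $A_n$, in degree $n-1$.

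A point is fixed by a finite subgroup $L$ if and only if its barycentric coordinates are constant on the cosets $Lg$. Hence
\begin{equation}\label{fix}
X_n^L\text{ is the }(\lfloor n/|L|\rfloor-1)\text{-skeleton of the simplex with vertex set }L\backslash G.
\end{equation}

\begin{Pro}\label{fproj}
If $G$ is of bounded type, then $A_j$ is $\mathcal F$-projective for all $j\geq ND$.
\end{Pro}

\begin{proof}
We may assume that $G$ is infinite, so that $m=ND>0$. We shall use repeatedly that an equivariant map into a space $T$ extends over a cell $G/L\times B^i$ whenever $T^L$ is $(i-1)$-connected.

\emph{Step 1: $j=m$.} For a finite subgroup $L$ put $k_L=m/|L|$. This is an integer, and $k_L\geq D$. By \eqref{fix}, $X_m^L$ has dimension $k_L-1$ and is $(k_L-2)$-connected.

Let $B_L$ be the unit ball in the sum of $k_L$ copies of the real regular representation of $L$. It has dimension $m$. For $L'\leq L$, the fixed set $B_L^{L'}$ is a ball of dimension $k_{L'}$. So the cells of $\partial B_L$ with stabiliser $L'$ have dimension at most $k_{L'}-1$. Consequently every map $\partial B_L^L\to X_m^L$ extends to an $L$-map $\partial B_L\to X_m$.

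Form a $G$-space $T$ by attaching to $X_m$ one copy of $G\times_LB_L$ for every finite $L$ and every $L$-map $\partial B_L\to X_m$. Then $T^L$ is obtained from $X_m^L$ by attaching cells of dimension $k_L$, and every map $S^{k_L-1}\to X_m^L$ occurs as an attaching map. Thus $T^L$ is $(k_L-1)$-connected.

As $\dim Y=D\leq k_L$, there is a $G$-map $Y\to T$. As $\dim X_m^L=k_L-1$, any two $G$-maps $X_m\to T$ are $G$-homotopic. There is also a $G$-map $X_m\to Y$. So the inclusion $X_m\to T$ factors, up to $G$-homotopy, through the contractible space $Y$. The induced map of augmented singular complexes $\tilde C(X_m)\to\tilde C(T)$ is therefore zero in the derived category of $G$-modules.

It follows that the connecting morphism $C(T,X_m)\to\tilde C(X_m)[1]$ has a section. Both complexes have homology only in degree $m$. Hence $A_m$ is a direct summand of $H_m(T,X_m)$, which is a direct sum of modules $\Ind_L^GH_m(B_L,\partial B_L)$.

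\emph{Step 2: from $j-1$ to $j$.} Suppose that $A_{j-1}$ is $\mathcal F$-projective. Let $Q=\bigoplus_L\Z[G/L]$, summed over the subgroups of order dividing $j$, and let $J$ be the kernel of the augmentation $Q\to\Z$. Compare $\cE_j$ with
$$0\to J\otimes A_{j-1}\to Q\otimes A_{j-1}\to A_{j-1}\to0.$$
Both sequences split over every such $L$; for $\cE_j$ this is Theorem \ref{split}. Both middle terms are sums of modules induced from such subgroups. So each of the two surjections onto $A_{j-1}$ lifts through the other. Their pullback is then isomorphic to both sides of
$$A_j\oplus(Q\otimes A_{j-1})\cong\La^j\oplus(J\otimes A_{j-1}).$$
The right hand side is $\mathcal F$-projective, and hence so is $A_j$.
\end{proof}

\section{Symmetric versus exterior cohomology}

Let $\cM_k$ be the $G$-set of multisets of size $k$ in $G$. For $k\geq1$ the stabiliser $G_\mu$ of $\mu\in\cM_k$ acts freely on the support of $\mu$ and preserves multiplicities. So $|G_\mu|$ divides $k$. Write ${}_2M=\{x\in M\mid2x=0\}$.

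\begin{Th}\label{delta}
Let $G$ be any group.
\begin{itemize}
\item[(i)] For every $G$-module $M$ and every $n\geq0$,
$$HS^n(G,M)\cong H^n_\la(G,M)\oplus\bigoplus_{0<2k<n}H^{n-2k}_\la\big(G,\Hom(\Z[\cM_k],{}_2M)\big).$$
\item[(ii)] Let $n=2^vm$ with $m$ odd. Then $H^n_\delta(G,M)\neq0$ for some $M$ if and only if the following three conditions hold: $m\geq5$; $G$ has a subgroup of order $2^{v+1}$; and either $m\equiv1\pmod4$ or $|G|>2^{v+1}$.
\end{itemize}
\end{Th}

\begin{proof}
(i) A basis monomial of $\Delta^*$ can be written uniquely as $\mu^2x_S$. Here $\mu$ is a nonempty multiset, and $x_S$ is the product of the elements of a finite subset $S\subset G$. Since $\partial(g^2)=g-g=0$ in $\tilde\La^*$, we have $\partial(\mu^2x_S)=\mu^2\partial x_S$. Thus there are $G$-isomorphisms
$$\Delta^i\cong\bigoplus_{k\geq1}\Z[\cM_k]\otimes(\La^{i-2k}/2),$$
under which the differential becomes $1\otimes\partial$. Applying $\Hom_G(-,M)$ gives
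\begin{equation}\label{hd}
H^n_\delta(G,M)\cong\bigoplus_{0<2k<n}h_G^{n-2k}\big(\Hom(\Z[\cM_k],{}_2M)\big)\cong\bigoplus_{0<2k<n}\ \prod_{\mu\in G\backslash\cM_k}h^{n-2k}_{G_\mu}({}_2M).
\end{equation}

(ii) Suppose that a factor $h^{n-2k}_{G_\mu}({}_2M)$ is nonzero. Then $0<n-2k<|G|$. Let $P$ be a Sylow $2$-subgroup of $G_\mu$. Restriction to $P$ is injective on $\Ext^1_{G_\mu}(A_{n-2k-1},{}_2M)$. So by \eqref{kernel}, $\ep_{n-2k}$ is nonzero on $P$.

By Theorem \ref{split}, $|P|$ does not divide $n-2k$. Since it divides $k$, it does not divide $n$. Therefore $2^{v+1}$ divides $|P|$, so $G$ has a subgroup of order $2^{v+1}$ and $k=2^{v+1}t$ for some $t\geq1$. We obtain
\begin{equation}\label{ineq}
0<2^v(m-4t)<|G|.
\end{equation}
This gives $m\geq5$. If $|G|=2^{v+1}$, it also gives $m=4t+1$.

Conversely, assume the three conditions, and let $P$ be a subgroup of order $2^{v+1}$. Choose $t\geq1$ with $m-4t\in\{1,3\}$. Then \eqref{ineq} holds, because $|G|>2^{v+1}$ implies $|G|\geq2^{v+2}$. Let $\mu$ consist of the elements of $P$, each with multiplicity $t$. It has size $k=2^{v+1}t$ and stabiliser $P$.

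As $|P|$ does not divide $n-2k$, Proposition \ref{lower} gives an $\F_2[P]$-module $U$ with $h^{n-2k}_P(U)\neq0$. The module $M=\Ind_P^GU$ is killed by $2$ and has $U$ as a $P$-direct summand. So \eqref{hd} is nonzero.
\end{proof}

\begin{Co}
Let $n>0$. The map $\gamma^n$ is bijective for all groups and all modules if and only if $n=2^v$ or $n=3\cdot2^v$ for some $v\geq0$. If $G$ has no element of order two, then $\gamma^n$ is bijective for all $n$ and all $M$.
\end{Co}

The first four degrees $1,2,3,4$ in this list are those of \cite[Theorem 3.9]{P}. In the first degree not on the list, \eqref{hd} and Lemma \ref{dec} give
$$H^5_\delta(G,M)\cong\prod_{C_2\subset G}H^1(C_2,{}_2M).$$

\section{Exterior versus classical cohomology}

\subsection{The spectral sequence}
The part of $K(G)$ in degrees greater than $j$ is a resolution of $A_j$. So \eqref{ss} is the spectral sequence of the exact couple formed by the sequences
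$$\cdots\to\Ext^t_G(A_{j-1},M)\xrightarrow{\partial^*}\Ext^t_G(\La^j,M)\to\Ext^t_G(A_j,M)\xrightarrow{\ep_j^*}\Ext^{t+1}_G(A_{j-1},M)\to\cdots$$
for $j\geq1$. Explicitly, $x\in\Ext^t_G(\La^j,M)$ survives to the $r$-th page if its restriction to $A_j$ has the form $y\,\ep_{j+r-1}\cdots\ep_{j+1}$. In that case $d_r[x]=\pm[\partial^*y]$. This is zero exactly when $\partial^*y=\partial^*y'$ for some $y'$ with $y'\ep_{j+r-1}\cdots\ep_{j+1}=0$.

\begin{Th}\label{main}
Let $G$ be a group of bounded type.
\begin{itemize}
\item[(i)] For every $M$, the differentials $d_r$ of \eqref{ss} vanish for $r>b(D+1)$.
\item[(ii)] For every $M$, the maps $\alpha^n$ and $\beta^n$ are zero for $n\geq b(D+1)$.
\item[(iii)] If $ND<n<|G|$, then the least positive integer annihilating $H^n_\la(G,M)$ for all $M$ is $N/\gcd(n,N)$. In particular, in this range $H^n_\la(G,-)=0$ if and only if $N$ divides $n$.
\end{itemize}
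\end{Th}

\begin{proof}
Let $P$ be a finite subgroup of prime power order. Then $|P|\leq b$, so any $b$ consecutive integers include a multiple of $|P|$. By Theorem \ref{split}, every product $\ep_{j+b}\cdots\ep_{j+1}$ vanishes on $P$. Restriction from a finite group to its Sylow subgroups is jointly injective, so these products vanish on all finite subgroups. Lemma \ref{nil}(i) now gives
\begin{equation}\label{zero}
\ep_{j+b(D+1)}\cdots\ep_{j+1}=0\qquad\text{for all }j\geq0.
\end{equation}

If $r>b(D+1)$, we may therefore take $y=0$ in the formula for $d_r$. This proves (i). The case $j=0$ of \eqref{zero} gives $e_n=0$ for $n\geq b(D+1)$. So (ii) follows from \eqref{beta} and \eqref{ab}.

For (iii), let $H$ be a finite subgroup and $p$ a prime. Choose $L\leq H$ whose order is the $p$-part of $\gcd(n,|H|)$. By Theorem \ref{split} and transfer, $[H:L]$ annihilates $\ep_n|_H$. Varying $p$, we see that $\ep_n|_H$ is annihilated by $|H|/\gcd(n,|H|)$, which divides $N/\gcd(n,N)$.

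Since $n-1\geq ND$, the module $A_{n-1}$ is $\mathcal F$-projective by Proposition \ref{fproj}. Hence $N/\gcd(n,N)$ annihilates $\ep_n$ itself. By \eqref{kernel} it annihilates $H^n_\la(G,M)$.

Conversely, let $p$ divide $N/\gcd(n,N)$, and let $P$ be a $p$-subgroup of largest order. Proposition \ref{lower}, with $k$ large, gives a module $U$ such that $H^n_\la(G,\Coind_P^GU)$ has an element of order $|P|/\gcd(n,|P|)$. This number is the $p$-part of $N/\gcd(n,N)$.
\end{proof}

\subsection{Injectivity and surjectivity}

\begin{Le}\label{inj}
Let $p<n$ be a prime. Let $H\leq G$ be a subgroup of bounded type, with a classifying space for proper actions of dimension less than $n$, all of whose finite subgroups are $p$-groups. If $\beta^n$ is injective for all $G$-modules, then $\ep_n|_H=0$.
\end{Le}

\begin{proof}
Let $\Omega$ be the $(n-1)$-st syzygy in a projective resolution of $\Z$ over $H$. Let $c:\Omega\to A_{n-1}$ represent $e_{n-1}|_H$. Apply the hypothesis to $\Coind_H^GU$. By \eqref{kernel} and \eqref{beta}, the map
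$$(\partial^*,c^*):\Ext^1_H(A_{n-1},U)\to\Ext^1_H(\La^n,U)\oplus\Ext^1_H(\Omega,U)$$
is injective for every $H$-module $U$. Take for $U$ the kernel of the surjection $(\partial,c):\La^n\oplus\Omega\to A_{n-1}$. The class of the resulting extension lies in the kernel of the displayed map, so the surjection splits. Thus
$$1=\partial v+cu$$
for some $H$-maps $v:A_{n-1}\to\La^n$ and $u:A_{n-1}\to\Omega$. Put $w=uc$. Since $\ep_n\partial=0$, over $H$ we have $\ep_n=\ep_ncu$, and by iteration
\begin{equation}\label{iter}
\ep_n=(\ep_nc)\,w^k\,u\qquad\text{for all }k\geq0.
\end{equation}

Let $P\leq H$ be a nontrivial finite subgroup. By dimension shifting, $H^{n-1}(P,\Omega)\cong\hat H^0(P,\Z)$ is cyclic of order $|P|$, generated by the class of the identity of $\Omega$. So over $P$ the map $w$ differs from an integer $a$ by a map factoring through a projective, and multiplication by $|P|$ also factors through a projective.

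Let $C\leq P$ have order $p$. As $p\leq n-1$, the class $\ep_p$ is a factor of $e_{n-1}$, so $e_{n-1}|_C=0$ by Theorem \ref{split}. The class of $w$ in $H^{n-1}(C,\Omega)\cong\Z/p$ is $ue_{n-1}|_C=0$. Hence $p$ divides $a$.

The orders $|P|$ are bounded, and $\Omega$ is $\Z$-free. So a fixed power of $w$ factors through a projective over every finite subgroup of $H$. By Lemma \ref{nil}(ii), a power of $w$ kills $\ep_nc\in\Ext^1_H(\Omega,A_n)$. Now \eqref{iter} gives $\ep_n|_H=0$.
\end{proof}

\begin{Th}\label{compare}
Let $G$ be any group and $n\geq1$.
\begin{itemize}
\item[(i)] If $G$ has no element of prime order at most $n$, then $\alpha^n$ and $\beta^n$ are bijective for all $M$. Otherwise there is a module $M$ for which neither is surjective.
\item[(ii)] Let $n<|G|$. If $\alpha^n$ or $\beta^n$ is injective for all $M$, then
\begin{equation}\label{star}
\text{for each prime $p<n$, every finite $p$-subgroup of $G$ has order dividing $n$.}
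\end{equation}
\item[(iii)] Let $G$ be of bounded type and $ND<n<|G|$. If \eqref{star} holds, then $\alpha^n$ and $\beta^n$ are injective for all $M$.
\end{itemize}
\end{Th}

\begin{proof}
(i) The first claim follows from Lemma \ref{easy} and Theorem \ref{delta}(ii). Now let $C$ be a subgroup of prime order $p\leq n$, and put $M=\Coind_C^G\F_p$. The Shapiro isomorphism $H^n(G,M)\cong H^n(C,\F_p)\neq0$ factors through restriction to $C$. By Theorem \ref{split} we have $e_n|_C=0$. So $\beta^n=0$ for this module, and $\alpha^n=0$ by \eqref{ab}.

(ii) In either case $\beta^n$ is injective for all $M$. Let $P$ be a finite $p$-subgroup with $p<n$. Lemma \ref{inj} gives $\ep_n|_P=0$. By Proposition \ref{lower}, $|P|$ divides $n$.

(iii) The kernel of $\beta^n$ is annihilated by $(n-1)!$, by Lemma \ref{easy}, and by $N/\gcd(n,N)$, by Theorem \ref{main}. Condition \eqref{star} says that these integers are coprime. So $\beta^n$ is injective.

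Write $n=2^vm$ with $m$ odd. If $m\geq5$, then \eqref{star} applies to $p=2$ and excludes subgroups of order $2^{v+1}$. So $H^n_\delta(G,M)=0$ in all cases, by Theorem \ref{delta}(ii). By \eqref{ab}, $\alpha^n$ is injective.
\end{proof}

For $n\geq|G|$ we have $H^n_\la(G,M)=0$ and $\Ker\alpha^n=H^n_\delta(G,M)$, so Theorem \ref{delta} gives the answer there. We also see that the previously known range of injectivity ends exactly where it was known to hold.

\begin{Co}
Let $p$ be the least prime which is the order of an element of $G$. Unless $G=C_p$, there is a module for which $\alpha^{p+1}$ and $\beta^{p+1}$ are not injective.
\end{Co}

\begin{proof}
We have $p+1<2p\leq|G|$, and \eqref{star} fails for $n=p+1$.
\end{proof}

\subsection{Sharpness of the bounds}

\begin{Pro}\label{sharp}
Let $V$ be an elementary abelian $p$-group of order $q>1$. Let $G=V\times\Z^D$, acting on $Y=\mathbb R^D$, so that $N=b=q$.
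\begin{itemize}
\item[(i)] If $1\leq n<b(D+1)$, then $\beta^n\neq0$ for $M=A_n$.
\item[(ii)] Let $D\geq1$ and $n=ND$. Then $H^n_\la(G,A_n)\neq0$, although $N$ divides $n$. If moreover $n>p$, then $\beta^n$ is not injective for some $M$, although \eqref{star} holds.
\item[(iii)] If $q>2$, there is a finite group with $b=q$ and a module for which $d_b\neq0$.
\end{itemize}
\end{Pro}

\begin{proof}
(i) By \eqref{beta} we must show that $e_n\neq0$. Suppose that $e_n=0$. There is an exact triangle
$$A_n[n-1]\to C_*(X_n)\to\Z\xrightarrow{\pm e_n}A_n[n].$$
So the augmentation $C_*(X_n)\to\Z$ has a section in the derived category. Hence the map $H^*(G,\F_p)\to H^*_G(X_n;\F_p)$ to Borel cohomology is injective.

The group $\Gamma=\Z^D$ acts freely on $X_n$. Put $W=X_n/\Gamma$, so that $H^*_G(X_n;\F_p)=H^*_V(W;\F_p)$. Every stabiliser in $X_n$ is finite, hence contained in $V$. Therefore $W^V=X_n^V/\Gamma$. By \eqref{fix}, this space has dimension at most $\lfloor n/q\rfloor-1<D$; it is empty if $D=0$.

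Take $0\neq\omega\in H^D(\Gamma,\F_p)$, viewed as a class in $H^*(G,\F_p)=H^*(V,\F_p)\otimes H^*(\Gamma,\F_p)$. Its image in $H^*_V(W^V;\F_p)$ is pulled back from $H^D(W^V;\F_p)=0$.

Let $s$ be the product of the Bocksteins of the nonzero elements of $H^1(V,\F_p)$. It is not nilpotent. The localisation theorem \cite[\S4]{Q} says that, for a finite dimensional $V$-CW complex $W$, the restriction $H^*_V(W;\F_p)\to H^*_V(W^V;\F_p)$ becomes bijective after inverting $s$. So for some $k$ the nonzero class $s^k\omega\in H^*(G,\F_p)$ maps to zero in $H^*_G(X_n;\F_p)$. This is a contradiction.

(ii) The first claim follows from (i), which also gives $\ep_n\neq0$. Since $D<n$, the second claim follows from Lemma \ref{inj} with $H=G$.

(iii) Choose a prime $\ell<q$ different from $p$, and work with the group $V\times C_\ell$, for which $b=q$. Put $M=A_{2q-1}$ and
$$z=\ep_{2q-1}\cdots\ep_{q+1}\in\Ext^{q-1}(A_q,M).$$
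Let $S\neq V$ be a coset of $V$. By Lemma \ref{dec}, the restriction of the exterior complex to $V$ has $K(V)\otimes\Z_S$, shifted by $q$, as a direct summand. So $z|_V$ has as a component the class $e_{q-1}$ of the group $V$, twisted by $\Z_S$. By (i) with $D=0$, it follows that $z\neq0$.

By \eqref{zero} we have $z\ep_q=0$. So $z$ is the restriction of some $x\in\Ext^{q-1}(\La^q,M)$. This class survives to the $q$-th page, and $d_q[x]=\pm[\partial^*1_M]$. As $\partial^*$ is injective on $\Hom$ groups, $d_q[x]=0$ would force $z=0$.
\end{proof}

For $C_2\times\Z^2$, part (ii) shows that $\beta^4$ is not always injective. For $C_2\times\Z$ it is always injective, by Theorem \ref{compare}(iii). This is the example announced in the introduction.

\medskip
{\bf Examples.} For the symmetric group $\Sigma_5$ we have $N=120$ and $b=8$. The functor $H^n_\la(\Sigma_5,-)$ is nonzero for every $n<120$. Nevertheless $\alpha^n=\beta^n=0$ for $n\geq8$, and \eqref{ss} degenerates at the ninth page.

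The group $SL_2(\Z)=C_4*_{C_2}C_6$ has $D=1$, $N=12$ and $b=4$, so again $\alpha^n=\beta^n=0$ for $n\geq8$. For $n>12$, Theorems \ref{delta} and \ref{main} show that $HS^n(SL_2(\Z),M)$ vanishes for all $M$ if and only if $12$ divides $n$.

\end{document}
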